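# Free-at-empty B-trees under random insertions and deletions

Claude

*Autonomous unpublished manuscript*

Consider a B$^+$-tree whose nodes hold at most $b$ entries and are freed only when they become empty, and let random keys be inserted and deleted at equal rates. Johnson and Shasha estimated, from approximate models and simulation, that such a tree is 39% full. We give a rigorous analysis for large $b$. When each router is kept equal to the least key below it, the occupancy of a leaf in equilibrium has a triangular limit law with mean $1/2$, and an insertion splits a leaf with probability asymptotic to $16/b^3$. Moreover, the height is logarithmic in the current number of keys. When routers are never rewritten, we find the utilization after exponentially many updates. It follows an explicit curve, which starts at $\log 2$ and passes below 39%.

## 1. Introduction

Consider a B$^+$-tree whose nodes have room for $b=2k-1$ entries, where $k\ge2$. The nodes of level 1, the leaves, are runs of consecutive keys, and the nodes of level $j+1$ are runs of consecutive nodes of level $j$. A node that reaches $2k$ entries is split into two nodes with $k$ entries each. Deletions follow the *free-at-empty* rule, which is common in database systems: a node is removed when it loses its last entry, and no other rebalancing is done. We regard each level above the root as a single node, so that the height $h$ is the lowest level with at most one node.

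The keys come from a Poisson process $\omega$ of triples $(x,a,z)\in\mathbb R\times\mathbb R\times(0,\infty)$ with intensity $e^{-z}\,dx\,da\,dz$. Such a triple is a key at position $x$, born at time $a$ and alive during $[a,a+z)$. At time $t\ge0$, the tree holds the living keys with positions in $[0,n]$. Thus uniformly distributed keys are inserted at rate $n$, each deletion removes a uniformly chosen key, and one unit of time is one turnover of the contents.

Unless stated otherwise, the initial tree is arbitrary, provided it is independent of the keys born after time 0. Since the tree is empty from time to time, the process has a unique stationary version, which we call *equilibrium*. If $L(t)$ is the number of leaves, the *utilization* is $n/(bE[L(t)])$.

The routers decide which leaf receives a key that falls between two leaves. Call the least key under a node its *head*. We shall consider two conventions.

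- With *exact* routers, the router of a node is always its head, so a deleted router is replaced by its successor. A new key joins the leaf of its predecessor, or the first leaf if it has no predecessor.
- With *frozen* routers, a split sets the new router to the head of the right half, and this value is never rewritten. When a leaf is removed, its range passes to an adjacent leaf.

When there are no deletions, the leaf sizes form a Pólya urn, and Yao [11] showed that the utilization tends to $\log2$ for large $b$. See [1, 2, 4] for refinements and [3] for a recent extension to batched insertions. With deletions, the chance that an insertion hits a leaf is no longer determined by its size, and the urn description is lost. This difficulty is already serious for binary search trees with three keys [9].

The closest earlier work is that of Johnson and Shasha [8]. They derived equations for the leaf sizes from approximations to this chance and checked them by simulation. They report a utilization of 39% when insertions and deletions are equally frequent. Sen and Tarjan [10] proved that the height is always logarithmic in the total number of insertions, a bound that grows indefinitely when updates continue. As far as we know, no limit theorem has been proved for the utilization of free-at-empty trees with random keys.

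In Section 2, we study the paths traced by exact routers. The idea of treating a key that is repeatedly replaced by its successor as a random walk is due to Culberson and Munro [6], who used it for binary search trees. We show that two such paths form an exact Markov process when position, rather than time, is taken as the parameter.

In Section 3, we determine the behavior of the leaves for exact routers. Theorem 3.1 shows that the occupancy has the limiting density $4\min(x,1-x)$ on $[0,1]$. The upper levels are treated in Section 4, where we show that they take negligible space and that $E[h]\le2\log_kn+O(1)$ in equilibrium.

In Section 5, we turn to frozen routers. Here the utilization changes only on an exponential time scale, and Theorem 5.1 identifies it until it has fallen below 36%. We do not determine the equilibrium for frozen routers. Our results on utilization are asymptotic in $b$ and do not conflict with simulations at moderate capacities.

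Throughout, $c$ and $C$ denote positive constants, which may change from line to line, and we write
$$\langle\varphi\rangle=\int_0^1 4\min(x,1-x)\,\varphi(x)\,dx .$$

## 2. Paths of successors

A *path* starts at a living key of $\omega$ and stays there until that key is deleted. It then jumps to the nearest living key on its right, and so on. Paths cannot cross, and two paths that meet stay together.

With exact routers, the head of any node other than the first of its level follows a path. When the node splits, the left half inherits this path. When the node is removed, the path either joins that of the next head or leaves $[0,n]$. So both ends of a leaf follow paths, whatever happens in the neighboring leaves.

For a position $y_0$ and a time $t$, define a right-continuous step function $T=T_{y_0,t}$ on $[y_0,\infty)$ as follows. It starts at $T(y_0)=t$. At the position $y$ of any key that is alive at time $T(y-)$, it jumps to the deletion time of that key. A path that passes $y_0$ at time $t$ passes $y$ at time $T(y)$, and it rests at $y$ during $[T(y-),T(y))$. The value $T_{y_0,t}(y)$ is non-decreasing in $t$ and non-increasing in $y_0$.

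**Proposition 2.1.** *Let $T_i=T_{0,t_i}$, where $t_1-t_2=d>0$. Put $D=T_1-T_2$, and let $\tau_B$ be the first $y$ with $D(y)\notin(0,B)$. Then, in the filtration generated by the keys with positions in $(0,y]$, the following hold:*

(i) *Each $T_i$ is a compound Poisson process of rate one with standard exponential jumps. The process $D$ is Markov, is absorbed at $0$, and has generator*
$$\mathcal Af(d)=(1-e^{-d})\int_0^\infty[f(d+z)-f(d)]e^{-z}dz+\int_0^\infty[f((d-z)^+)-f(d)]e^{-z}dz .$$

(ii) *If $d<B$, then $3E[\tau_B]\le d(B+2)+4$. For all $d$ and $u>0$, we have $P(D(u)>0)\le C(1+d)/\sqrt u$.*

(iii) *Let $\varphi$ be bounded on $[0,\infty)$, with a bounded continuous derivative. If $b\to\infty$, $d/b\to1/2$, $B/b\to1$ and $U/b^2\to\infty$, then*
$$E\int_{(0,\tau_B\wedge U]}\varphi(D(y-)/b)\,dT_2(y)=\frac{b^2}{16}\bigl(\langle\varphi\rangle+o(1)\bigr).$$

**Remark 2.1.** A tail bound of the type in (ii) is a familiar step in the study of coalescing paths; see, for example, [7].

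**Proof of Proposition 2.1.** Keys in disjoint ranges of positions are independent. Those alive at a given time have density one and standard exponential residual lifetimes, which proves the first assertion.

Suppose the current values are $t_1$ and $t_2$. A key alive at $t_2$ with residual lifetime $z<d$ advances only $T_2$. If $z\ge d$, it sends both processes to its deletion time. Keys alive at $t_1$ but not at $t_2$ have density $1-e^{-d}$ and advance only $T_1$. This proves (i). For $d>0$, direct integration gives
$$\mathcal A\,d=0,\qquad \mathcal A\,d^2=v(d):=4-(4+2d)e^{-d},\qquad \mathcal A\,\mathbf 1_{\{d>0\}}=-e^{-d}. \tag{1}$$

For (ii), take $f(d)=d^2-4\cdot\mathbf 1_{\{d>0\}}$, so that $\mathcal Af=4-2de^{-d}\ge3$. The overshoot over $B$ is standard exponential. Hence Dynkin's formula shows that $\tau_B$ is integrable and that $3E[\tau_B]\le E[D(\tau_B)^2]+4$. Since $D$ is a martingale, $P(D(\tau_B)\ge B)=d/(B+1)$, and so $E[D(\tau_B)^2]\le d(B+2)$.

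The tail bound is trivial if $u\le1$ or $d\ge\sqrt u$. Otherwise, it follows by taking $B=\sqrt u$ in
$$P(D(u)>0)\le P(D(\tau_B)\ge B)+E[\tau_B]/u .$$

For (iii), write $\sigma=\tau_B\wedge U$. Since $T_2(y)-y$ is a martingale, we may replace $dT_2(y)$ by $dy$. Choose a bounded function $g$ with three bounded derivatives such that $g(0)=g(1)=0$ and $-2g''=\varphi$ on $[0,2]$. Green's formula gives $g(1/2)=\langle\varphi\rangle/16$. The jumps of $D$ have bounded third moments, so for $f(d)=b^2g(d/b)$ and $0<d<B$, Taylor's formula and (1) give
$$\mathcal Af(d)=\tfrac12v(d)g''(d/b)+O(1/b)=-\varphi(d/b)+O\bigl((2+d)e^{-d}+1/b\bigr).$$

The last identity in (1) implies $E\int_0^\sigma e^{-D}dy\le1$, and (ii) gives $E[\sigma]=O(b^2)$. Separating the cases $D\le2\log b$ and $D>2\log b$, we get $E\int_0^\sigma(2+D)e^{-D}dy=O(\log b)$. Therefore
$$E\int_0^\sigma\varphi(D/b)\,dy=b^2\bigl(g(d/b)-E[g(D(\sigma)/b)]\bigr)+O(b).$$
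Finally, $P(\tau_B>U)\to0$, so $D(\sigma)/b$ approaches $\{0,1\}$ in probability and $E[g(D(\sigma)/b)]\to0$. $\square$

The next result shows that few paths remain distinct for long.

**Proposition 2.2.** *Let $n\ge1$ and $u>0$. At a fixed time, start a path from every living key in $[0,n]$, and observe these paths $u$ units of time later.*

(i) *If $u\ge4n$, the probability that some path is still in $[0,n]$ is at most $e^{-u/4}$.*

(ii) *The expected number of distinct points of $[0,n]$ occupied by the paths is at most $Cn/\sqrt u$.*

**Proof.** Let the starting time be 0. Since $E[\exp(T_{0,0}(r)/2)]=e^r$, we have
$$P(T_{0,0}(r)>u)\le e^{-u/4}\qquad\text{for } r\le u/4. \tag{2}$$
The leftmost path is the last to pass $n$, so (i) follows. For $u\ge4n$, statement (ii) follows from (i) and the Cauchy–Schwarz inequality. It is trivial for $u\le1$.

Suppose $1<u<4n$. For an integer $i$, let $X_i$ be the path started from the first living key to the right of $i$, and let $K_i$ be the number of keys in $(i,i+1]$ alive at time 0. Since paths do not cross, the number of occupied points is at most
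$$1+\sum_{0\le i<n}K_i\,\mathbf 1\{X_i(u)\ne X_{i+1}(u)\}.$$

Condition on the keys with positions up to $i+1$. Apply Proposition 2.1 from that position, with $t_2=0$ and $t_1=T_{i,0}(i+1)$. The two paths have met by time $u$ if, after a further distance $u/4$, we have $D=0$ and $T_2\le u$. By Proposition 2.1(ii) and (2), they fail to meet with conditional probability at most $C(1+t_1)/\sqrt u$. As $E[K_i(1+t_1)]$ is a finite constant, the expected number of points is at most $1+Cn/\sqrt u$. The first term can be absorbed in the second, because $u<4n$. $\square$

## 3. Exact routers, the leaves

Let $N_v(t)$ be the number of keys in the leaf $v$ at time $t$. Let $S(w)$ be the expected number of leaf splits during $(0,w]$.

**Theorem 3.1.** *Consider the tree with exact routers, and let $b\to\infty$ with $n\ge b^8$ and $w/b^2\to\infty$. Then the following hold, uniformly in the initial tree:*

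(i) *For every continuous function $\varphi$ on $[0,1]$,*
$$\frac1w\int_0^wE\sum_v\varphi\bigl(N_v(t)/b\bigr)\,dt=\frac{2n}{b}\bigl(\langle\varphi\rangle+o(1)\bigr).$$

(ii) *$S(w)=(16+o(1))\,nw/b^3$.*

(iii) *In equilibrium, (i) holds without the time average. The utilization tends to $1/2$, and the fraction of insertions that split a leaf is $(16+o(1))/b^3$.*

**Remark 3.1.** The triangular density is the normalized occupation density of a Brownian motion started at $1/2$ and killed at 0 and 1. The size of a leaf loses its direct memory within a few turnovers. What persists is the length of the leaf's range, and this length diffuses.

**Remark 3.2.** Without deletions, the fraction of insertions that split a leaf is asymptotic to $1/(b\log2)$. By (iii), splits in equilibrium are rarer by a factor of order $b^2$.

We first record some regularity of the keys. Put $\delta=b^{2/3}$ and divide the position–time plane into unit squares. Call a square *regular* if the following hold at all positions and times within distance $5b^3$ of it:

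(R1) Every interval of length $\ell\le3b$ contains between $\ell-\delta$ and $\ell+\delta$ living keys.

(R2) Every living key has lifetime at most $\delta$.

(R3) $|T_{y,t}(y+r)-t-r|\le\delta$ for $0\le r\le3b$.

**Lemma 3.1.** *For large $b$, a square is regular with probability at least $1-\exp(-b^{1/4})$.*

**Proof.** For (R1), cut time into steps of length $1/b$ and consider intervals with integer end points. The number of keys in such an interval that are alive throughout a step is Poisson with mean $\ell+O(1)$. The same is true of the number alive at some moment of the step. Each deviates from $\ell$ by more than $\delta/2$ with probability at most $2\exp(-cb^{1/3})$.

For (R3), monotonicity allows us to consider only integer pairs $(y,t)$, with $\delta/2$ in place of $\delta$ and $r\le3b+1$. The same bound then follows from Proposition 2.1(i) and Doob's inequality for the exponential martingale. Only polynomially many such events are involved. Lastly, the expected number of keys violating (R2) is at most a polynomial in $b$ times $e^{-\delta}$. $\square$

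**Proof of Theorem 3.1.** Statement (iii) follows from (i) and (ii) by starting in equilibrium. By linearity and uniform approximation, we may assume that $\varphi$ is non-negative and is as in Proposition 2.1(iii). Put $H=\min(b^3,b\sqrt w)$, so that $H/b^2\to\infty$ and $H/w\to0$.

We count both halves of a split leaf as newly born, so the life of a leaf ends when it is split or removed. For a leaf born in a split, let $Z$ be the integral of $\varphi(N/b)$ over its life up to age $H$, where $N$ is its size. Let $V(w')$ be the expected sum of $Z$ over the leaves born during $(0,w']$. The main step is to show that
$$V(w')=\frac{b^2}{8}\bigl(\langle\varphi\rangle+o(1)\bigr)S(w')+o(nw/b),\qquad w/2\le w'\le w. \tag{3}$$

*Refreshing the keys.* Let $\mathcal F_s$ be generated by the initial tree and the keys born up to time $s$. Consider a leaf born at a split time $s$, which is a stopping time. Suppose it is neither the first nor the last leaf. Let $x_1$ be its head and $x_2$ the head of the next leaf, and call the paths from these keys the left and the right path. Put $y_0=x_2+3\delta$, and let $t_1$ and $t_2$ be the times at which the two paths pass $y_0$.

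Form $\omega'$ from $\omega$ by replacing the keys born up to time $s$ with an independent copy. Then $\omega'$ has the law of $\omega$ and is independent of $\mathcal F_s$. Let $T_i$ be the function $T_{y_0,t_i}$ built from $\omega'$, and put $D=T_1-T_2$. The times $t_1,t_2$ are determined by $\mathcal F_s$ and the part of $\omega'$ at positions up to $y_0$. So Proposition 2.1 applies conditionally on these data, with distances measured from $y_0$.

Call the leaf *central* if the insertion that caused the split is more than $5b^3$ away from 0 and $n$. Call a central leaf *admissible* if it is neither first nor last and $|t_1-t_2-b/2|\le5\delta$. Admissibility is decided by the data on which we condition. Call a central leaf *good* if that insertion lies in a regular square, and no key of the independent copy within distance $5b^3$ of it is alive after time $s+\delta$.

The expected number of non-central leaves born during $(0,w]$ is $O(b^3w)$. The number of insertions in a square is Poisson with mean one. Hence, by Lemma 3.1 and the Cauchy–Schwarz inequality, the expected number of central leaves that are not good is $O(nw\exp(-b^{1/5}))$.

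*The life of a good leaf.* By (R1), such a leaf has keys on both sides of it up to age $H$, and $|x_2-x_1-k|\le\delta$. By (R2), each path leaves its starting key by time $s+\delta$. Then (R3) shows that the leaf is admissible and that $s+2\delta\le t_2\le s+5\delta$. Until time $t_2$, the distance between the paths is $b/2+O(\delta)$, so the leaf is neither split nor removed.

After time $s+\delta$, the processes $\omega$ and $\omega'$ have the same living keys in the region concerned. Hence $T_1$ and $T_2$ are the true passage times on $[y_0,y_0+2H]$. Iterating (R3) also gives
$$T_2(y_0+H/2)\le s+H\le T_2(y_0+2H). \tag{4}$$

Suppose the leaf is alive at time $t$, with the right path at $y\in(y_0,y_0+2H]$ and the left path at $y-\ell$. By (R1), we have $\ell\le b+1+\delta$ and $|N-\ell|\le\delta$. By (R2), the right path arrived at $y$ after time $t-\delta$, and the left path leaves $y-\ell$ by time $t+\delta$. Applying (R3) to the left path from that moment, we get $\ell-\delta\le D(y-)\le\ell+3\delta$. Thus
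$$|D(y-)-N|\le4\delta. \tag{5}$$
This also holds at the instant of a split, with $N=b+1$.

Put
$$\sigma_-=\tau_{b-4\delta}\wedge(H/2),\qquad \sigma_+=\tau_{b+5\delta}\wedge2H .$$
If the leaf is removed while the right path is at $y$, then the paths meet there and $D(y)=0$. If it is split, then $D(y-)>b-4\delta$ by (5). So the leaf survives as long as the right path is to the left of $y_0+\sigma_-$.

Conversely, suppose the leaf is alive while the right path is at $y\le y_0+2H$. Then $D>0$ on $[y_0,y)$. Also, $D$ decreases only at keys visited by the right path, and just before each of these keys it is at most $b+4\delta$ by (5). Hence $D<b+5\delta$ on $[y_0,y)$, which means $y\le y_0+\sigma_+$.

Writing
$$I_\pm=\int_{(y_0,y_0+\sigma_\pm]}\varphi(D(y-)/b)\,dT_2(y),$$
we conclude from these two facts, (4) and (5) that
$$I_--\Delta\le Z\le I_++\Delta,\qquad \Delta=C\delta+\frac{C\delta}{b}\bigl(T_2(y_0+\sigma_+)-t_2\bigr). \tag{6}$$
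The term $C\delta$ covers the time before $t_2$ and the last jump of $T_2$.

*Summing over the leaves.* For an admissible leaf, Proposition 2.1 shows that $I_-$ and $I_+$ both have conditional mean $b^2(\langle\varphi\rangle+o(1))/16$, uniformly. It also shows that $\Delta$ has conditional mean $O(\delta b)=o(b^2)$.

The conditional second moment of $I_-$ is $O(H^2)$. So, by the Cauchy–Schwarz inequality, the admissible leaves that are not good contribute $o(nw/b)$ to the expected sum of $I_-$. Since $Z\le CH$, the leaves that are not good contribute $O(b^6w)+o(nw/b)=o(nw/b)$ to $V(w')$. Each split gives birth to two leaves, and so (3) follows from (6).

*Conclusion.* Let $M(w')=\int_0^{w'}E\sum_v\varphi(N_v(t)/b)\,dt$. Clearly $V(w')\le M(w'+H)$.

In the other direction, a leaf present at time $t\le w'$ is counted in $V(w')$ unless it is the first leaf, or its head has followed a path for a time at least $\min(t,H)$. Distinct leaves have distinct heads. Therefore Proposition 2.2(ii) gives
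$$M(w')\le V(w')+C\int_0^w\Bigl(1+\frac{n}{\sqrt{\min(t,H)}}\Bigr)dt=V(w')+o(nw/b).$$

Now choose $\varphi$ with $\varphi(x)=x$ on $[0,1]$. Then $M(w')=nw'/b$ exactly, and $\langle\varphi\rangle=1/2$. The two inequalities and (3) give $S(w')=(16+o(1))nw'/b^3$, which proves (ii). For general $\varphi$, substitute this in (3) and use $V(w-H)\le M(w)\le V(w)+o(nw/b)$ to obtain (i). $\square$

## 4. Exact routers, the upper levels

An internal node may have a single child. So it is not evident that the upper levels stay small when updates go on forever.

**Theorem 4.1.** *Consider the tree with exact routers in equilibrium.*

(i) *For all $k\ge2$ and $n\ge2$, we have $E[h]\le2\log_kn+C$, where $C$ is an absolute constant.*

(ii) *If $b\to\infty$ and $n\ge b^8$, then the expected number of internal nodes is $O(nb^{-4/3})$.*

**Remark 4.1.** By (ii) and Theorem 3.1(iii), the expected number of nodes in the whole tree is $(2+o(1))n/b$. Since a tree of height $h$ holds at most $b^h$ keys, the order of magnitude in (i) is correct.

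**Proof of Theorem 4.1.** Let $\beta_j$ be the rate of splits at level $j$, and put $\beta_0=n$. We start with an amortized bound of the kind used in [10]. Consider the sum of $(\text{number of entries}-k)^+$ over the nodes of level $j+1$. It increases by at most one at each split of level $j$, or at each insertion if $j=0$. It decreases by $k$ at each split of level $j+1$, and its mean is finite and constant. Hence
$$\beta_{j+1}\le\beta_j/k. \tag{7}$$

Let $Y_j$ be the number of nodes of level $j$ other than the first. The head of each of them has followed a path since it became the head of the right half in a split of level $j$. Distinct nodes correspond to distinct splits. Separating the splits that occurred within the last $u$ units of time from the older ones, we get from Proposition 2.2
$$P(Y_j\ge1)\le\beta_ju+e^{-u/4}\quad(u\ge4n),\qquad E[Y_j]\le\beta_ju+\frac{Cn}{\sqrt u}\quad(u>0). \tag{8}$$

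For (i), take $u=4(n+j)$. Then (7) and (8) give
$$P(h>j)=P(Y_j\ge1)\le4n(n+j)k^{-j}+e^{-j}.$$
The sum of the right side over $j\ge2\log_kn$ is bounded by an absolute constant.

For (ii), Theorem 3.1(iii) and (7) give $\beta_j\le Cnb^{-3}k^{-(j-1)}$. Taking $u=b^2k^{2(j-1)/3}$ in (8), we obtain $E[Y_j]\le C(n/b)k^{-(j-1)/3}$. The number of internal nodes is
$$h-1+\sum_{j\ge2}Y_j\le1+2\sum_{j\ge2}Y_j,$$
and the result follows by summing the geometric series. $\square$

## 5. Frozen routers

With frozen routers the ends of a leaf do not move, and the tree changes only through large deviations of the number of keys in a range. Put $I(x)=x-1-\log x$. For $\tau\ge0$, let $\xi(\tau)$ be the root of $I(\xi)=\tau$ in $(0,1]$.

We start from a tree grown by insertions alone, and use the following result of Yao [11]; see [2] for B$^+$-trees. Fix $b$ and let $m\to\infty$. After $m$ random insertions, the expected number of leaves with $i$ keys, $k\le i\le b$, is asymptotic to
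$$\frac{c_b\,m}{i(i+1)},\qquad\text{where } c_b=\Bigl(\frac1{k+1}+\dots+\frac1{2k}\Bigr)^{-1}. \tag{9}$$
Note that $c_b\to1/\log2$ as $b\to\infty$.

**Theorem 5.1.** *Consider the tree with frozen routers, and suppose that the initial tree is built by inserting the keys alive at time $0$ in random order. Let $0\le\tau\le0.18$, and let $t=t(b)\ge1$ satisfy $b^{-1}\log t\to\tau$. Then*
$$\lim_{b\to\infty}\limsup_{n\to\infty}\Bigl|\frac{n}{bE[L(t)]}-\xi(\tau)\log2\Bigr|=0 .$$

**Remark 5.1.** The limit is $\log2$ for any subexponential number of turnovers. It decreases strictly with $\tau$, equals $0.39$ at $\tau\approx0.138$, and is about $0.356$ at $\tau=0.18$. Thus, for large $b$, the utilization does not pause at 39%. For larger $\tau$, freed leaves eventually hand their ranges to their neighbors in significant numbers, and our argument does not cover that stage.

**Proof of Theorem 5.1.** Write $\xi=\xi(\tau)$, note that $\xi>0.51$, and fix $0<\varepsilon<0.005$. Call a unit interval of positions *quiet* if the square above it at time 0 is regular, and the following hold within distance $5b$ of it throughout $[0,t]$:

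(a) No interval of length $0.185b$ contains $k$ or more keys.

(b) No interval of length $0.185b$ is empty.

(c) No interval of length $(\xi-\varepsilon)b$ contains $b$ or more keys.

A Poisson variable of mean $\mu<m$ is at least $m$ with probability at most $e^{-mI(\mu/m)}$. Discretizing as in Lemma 3.1, we see that (a), (b) and (c) each fail on a union of $e^{(\tau+o(1))b}$ events. These events have probabilities at most $e^{-(\gamma+o(1))b}$, where respectively
$$\gamma=\tfrac12I(0.37)>0.182,\qquad\gamma=0.185,\qquad\gamma=I(\xi-\varepsilon).$$
All three values exceed $\tau$. Hence, for large $b$, a unit interval is quiet with probability at least $1-2\exp(-b^{1/4})$.

Call an initial leaf $v$ *typical* if its head lies in a quiet interval more than $5b$ away from 0 and $n$. By (R1), the length of its range $J_v$ is within $\delta$ of $N_v(0)$.

Every leaf holds at least $k$ keys at its birth, or at time 0, and its range can only grow during its life. So (a) shows that every leaf whose range meets or touches $J_v$ has length more than $0.185b$. By (b), no such leaf is removed before time $t$. Thus $J_v$ is only subdivided, and it contains between one and five leaves at time $t$.

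Consider the initial leaves that are not typical, together with the leaves at time $t$ that lie in no typical $J_v$. Each of them has its head within $2b$ of an interval that is not quiet, or within $7b$ of 0 or $n$. Counting keys and using the Cauchy–Schwarz inequality, we find that their expected number is $O(b)+o(n/b)$. So it remains to count the leaves in typical ranges.

If $N_v(0)\le(\xi-2\varepsilon)b$, then (c) shows that $v$ is never split.

Next suppose that $(\xi+\varepsilon)b\le N_v(0)\le(1-\varepsilon)b$, which is possible only if $\tau>0$. For typical $v$, we then have $|J_v|=xb$ with $\xi+\varepsilon/2\le x\le1-\varepsilon/2$. Condition on $\mathcal F_0$, and let $\sigma$ be the first time at which $J_v$ contains $b+1$ living keys born after time 0.

For $i\le t/b$, count the keys in $J_v$ that are born during $((i-1)b,ib]$ and are alive at time $ib$. These counts are independent Poisson variables with mean $xb(1-e^{-b})$. By Stirling's formula, each exceeds $b$ with probability $e^{-(I(x)+o(1))b}$. Since $I(x)\le I(\xi+\varepsilon/2)<\tau$, we have $\sigma\le t$ with conditional probability $1-o(1)$.

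The time $\sigma$ depends only on birth times and lifetimes. So the $b+1$ keys present at $\sigma$ are independent and uniform in $J_v$. With conditional probability $1-o(1)$, splitting them evenly gives two ranges of length at most $(1/2+\varepsilon)b\le(\xi-\varepsilon)b$.

For typical $v$, (R1) excludes a split before time $\delta$, and (R2) shows that only keys born after time 0 are alive thereafter. Hence the first split of $v$ occurs at $\sigma$, and (c) excludes any further split. Apart from an expected number $o(n/b)$ of exceptions, each leaf in this range of sizes therefore yields exactly two leaves at time $t$.

By (9), the expected number of initial leaves in neither of the two ranges of sizes is $O(\varepsilon n/b)$. Letting $n\to\infty$ and then $b\to\infty$, and using (9) again, we obtain
$$\frac{bE[L(t)]}{n}=\frac1{\log2}\Bigl(\int_{1/2}^1\frac{dx}{x^2}+\int_\xi^1\frac{dx}{x^2}\Bigr)+O(\varepsilon)+o(1)=\frac1{\xi\log2}+O(\varepsilon)+o(1).$$
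Since $\varepsilon$ is arbitrary, the proof is complete. $\square$
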